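\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Hh}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\lb}{\mathfrak l}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Calibrated submanifolds without analyticity]{Deformations of calibrated submanifolds without analyticity}
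\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a closed submanifold of a smooth Riemannian manifold, calibrated by a parallel form $\varphi$. Without assuming that the metric is real analytic, we prove that the calibrated submanifolds near $L$ form a finite dimensional analytic space, and that every formal deformation of $L$ is the Taylor series of a smooth one. These deformations are governed by a canonical $\Z$-graded strongly homotopy Lie algebra. We also prove a {\L}ojasiewicz--Simon inequality for the volume at $L$. Hence all minimal submanifolds near $L$ are calibrated, and the mean curvature flow starting near $L$ converges to a calibrated submanifold. The same conclusions hold for an arbitrary calibration if the metric is analytic. They fail if neither hypothesis is made. For $\varphi$-critical submanifolds that are not calibrated, we show that analyticity cannot be removed.
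\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold. A closed $l$-form $\varphi$ is a \emph{calibration} if its \emph{defect}
\[
\delta(\xi):=|\xi|-\varphi(\xi)
\]
is nonnegative on decomposable $l$-vectors. An oriented $l$-dimensional submanifold is \emph{$\varphi$-calibrated} if $\delta$ vanishes on its tangent planes \cite{HL}. It is \emph{$\varphi$-critical} if these planes are critical points of $\varphi$ on the Grassmannian. Equivalently $\pr\circ\hat\varphi_{|L}=0$, where $\hat\varphi$ is the $TM$-valued $(l-1)$-form metrically dual to $\varphi$ and $\pr$ is the normal projection. These are the $l$-dimensional $\hat\varphi$-submanifolds of \cite{FLSV}.

McLean \cite{McLean} developed the deformation theory of special Lagrangian, associative, coassociative and Cayley submanifolds. A theory for general parallel forms is due to Fiorenza, L\^e, Schwachh\"ofer and Vitagliano. Their Main Theorem \cite[Theorem 6.4]{FLSV} assumes that $\varphi$ is parallel \emph{and} that $(M,g)$ is real analytic. It states that the closed $\hat\varphi$-submanifolds in a homology class on which $\varphi$ is nonzero form an analytic space, and that formally unobstructed Jacobi fields on a calibrated submanifold $L$ are smoothly unobstructed. It further states that the deformations of $L$ are governed by a $\Z_2$-graded $L_\infty$-algebra, which for odd $l$ is attached to $L\times S^1$.

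The existence of a parallel form does not make $g$ analytic. A local de Rham factor with holonomy $U(n)$ or $SO(n)$ may carry an arbitrary smooth metric of that holonomy, and $\varphi$ may couple such factors to each other and to the remaining ones.

In this paper we show that, for calibrated submanifolds, \emph{either one} of the two hypotheses suffices, and we strengthen the conclusions (Theorem \ref{thm:main}). The calibrated submanifolds near $L$ form an analytic space, which contains all the minimal submanifolds near $L$. Every formal deformation, and not just its initial velocity, is realized by a smooth family. Whether a Jacobi field is unobstructed is decided at a fixed finite order. The governing $L_\infty$-algebra is $\Z$-graded and lives on $L$ for every $l$. We also obtain the inequality
\begin{equation}\label{eq:LS}
\bigl(\Vol(L')-\Vol(L)\bigr)^\theta\le C\,\|H_{L'}\|_{L^2(L')},\qquad \tfrac12\le\theta<1,
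\end{equation}
for all $L'$ that are $C^1$-close to $L$, where $H_{L'}$ is the mean curvature vector. Two examples on tori show that the hypotheses are sharp. One cannot drop both of them (Example \ref{ex:nonpar}), and one cannot drop analyticity from the statement of \cite{FLSV} on $\hat\varphi$-submanifolds that are not calibrated (Example \ref{ex:crit}).

The main point is that the defect of a parallel calibration, although not analytic, is always bounded above and below by constant multiples of an analytic function (Proposition \ref{prop:compare}). Such bounds survive the reduction to finite dimensions, and they suffice for a {\L}ojasiewicz inequality (Lemma \ref{lem:loj}).

Several ingredients have precedents. For analytic $g$, inequality \eqref{eq:LS} and the reduction behind it are due to Simon \cite{Simon}, and that half of our theorem is essentially a combination of his method with the approximation theorems recalled in Section \ref{sec:pre}. The new half is the one for smooth metrics. For complex submanifolds the analyticity of the deformation space is classical \cite{Douady}, but we know of no earlier proof of \eqref{eq:LS} at an arbitrary compact complex submanifold of a smooth K\"ahler manifold. For smooth metrics, local uniqueness and stability under mean curvature flow are known for \emph{strongly stable} minimal submanifolds \cite{TW,LS}, which have no Jacobi fields. Our Proposition \ref{prop:dilation} is a quantitative relative of the torus lemma of calibrated geometry \cite{DHM,Morgan}. The derivation of gradient inequalities from resolution of singularities follows \cite{BM,Feehan}. The integral of the defect has recently been used as an energy for mean curvature flow in $\R^m$ \cite{MR}.

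Section \ref{sec:pre} recalls the facts on holonomy and analytic geometry that we use. Section \ref{sec:defect} studies the defect of a parallel calibration. In Section \ref{sec:linfty} we define the $L_\infty$-algebra and describe its Maurer--Cartan elements. Section \ref{sec:red} contains the finite dimensional reduction and the proof of \eqref{eq:LS}. The Main Theorem, its application to mean curvature flow and the examples are in Section \ref{sec:main}.

\medskip
\emph{Notations and conventions.}

$\bullet$ $M$ is connected, and is not assumed complete. Closed submanifolds are smooth, compact, embedded, oriented and of dimension $l$. Spaces of submanifolds carry the $C^1$-topology. For $U\subset M$ open, $\Mm_\varphi(U)$ is the pre-moduli space of closed $\varphi$-calibrated submanifolds contained in $U$.

$\bullet$ $NL$ is the normal bundle of $L$ and $J(L)\subset\Gamma(NL)$ is the space of Jacobi fields. We write $\|\cdot\|_0$ and $\|\cdot\|_1$ for the $L^2$ and $L^2_1$ norms.

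$\bullet$ Analytic means real analytic. An analytic space is a Hausdorff space with an atlas of charts onto analytic subsets of open sets in finite dimensional vector spaces, the transition maps being locally restrictions of analytic maps.

$\bullet$ $A\asymp B$ means $C^{-1}B\le A\le CB$ for a constant $C>0$.

$\bullet$ The bracket $\lb_n$ of an $L_\infty$-algebra has degree $2-n$.

\section{Preliminaries}\label{sec:pre}

\subsection{Holonomy and parallel forms}\label{subs:hol}
Let $G$ be the restricted holonomy group of $(M,g)$ at a point $x$. There are decompositions
\[
T_xM=T_0\oplus T_1\oplus\dots\oplus T_k,\qquad G=G_1\times\dots\times G_k,
\]
unique up to order, in which $G$ acts trivially on $T_0$, and the compact connected group $G_i$ acts irreducibly on $T_i$ and trivially on the other summands. The $T_i$ extend locally to parallel distributions. Every point has a simply connected neighborhood that is a Riemannian product $N_0\times\dots\times N_k$ of leaves of these distributions. None of this requires completeness \cite[Chapter IV]{KN}.

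We call the $i$-th factor \emph{real} if $G_i=SO(T_i)$ and $\dim T_i\ge3$. We call it \emph{unitary} if $G_i=U(n)$ with $\dim T_i=2n\ge2$. A unitary factor is K\"ahler, with complex structure determined up to sign by $G_i$. All other factors, including the flat factor $N_0$, are called \emph{rigid}.

\begin{lemma}\label{lem:einstein}
Rigid factors are Einstein.
\end{lemma}

\begin{proof}
Let $i\ge1$. The curvature tensor of $N_i$ at any point takes values in the Lie algebra of $G_i$. If $G_i$ is not transitive on the unit sphere of $T_i$, every such algebraic curvature tensor is $G_i$-invariant, by Simons' theorem on holonomy systems \cite{Simons}. The Ricci tensor is then pointwise a multiple of the metric, and the multiple is constant because $\dim T_i\ge3$. If $G_i$ is transitive, it is $SU(n)$, $G_2$, $Spin(7)$ or $Spin(9)$, or it lies in $Sp(n)Sp(1)$ with $n\ge2$. A metric with holonomy contained in one of these groups is Einstein \cite{Alek}, \cite[Chapters 10 and 14]{Besse}.
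\end{proof}

Einstein metrics are analytic in harmonic coordinates \cite{DK}.

\begin{definition}
A \emph{product chart} is a neighborhood $N_0\times\dots\times N_k$ as above with harmonic coordinates on the rigid factors, holomorphic coordinates on the unitary factors, and arbitrary smooth coordinates on the real factors. An analytic structure on an open set $U\subset M$ is \emph{adapted} if it is defined by an atlas of product charts.
\end{definition}

The $U(n)$-invariant forms on $\C^n$ are the polynomials in the K\"ahler form. The $SO(n)$-invariant forms on $\R^n$ are spanned by $1$ and the volume form. Since $G$ is a product, in a product chart any parallel form is a finite sum of terms
\begin{equation}\label{eq:form}
\beta\wedge\bigwedge_{i\ \mathrm{unitary}}\omega_i^{k_i}\wedge\bigwedge_{j\ \mathrm{real}}\vol_j^{\epsilon_j},\qquad \epsilon_j\in\{0,1\}.
\end{equation}
Here $\beta$ is a parallel, hence analytic, form on the product of the rigid factors.

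\subsection{Results from analytic geometry}\label{subs:an}
We use the following theorems.

\smallskip
(A) If a Lie group acts smoothly and properly on a manifold, there is a compatible analytic structure for which the action is analytic \cite{Illman}. We apply this to the isometry group of one representative of each isometry class of complete connected Riemannian manifolds. Thus these manifolds can be given analytic structures for which all isometries between them are analytic.

\smallskip
(B) An analytic manifold embeds as a closed analytic submanifold of some $\R^N$ \cite{Grauert}. The nearest point projection is then an analytic retraction of a neighborhood onto it.

\smallskip
(C) Let $f\not\equiv0$ be an analytic germ at $0\in\R^d$. There is a proper surjective analytic map $p$ from an analytic manifold onto a neighborhood of $0$ such that $f\circ p$ is locally a monomial times a unit, in suitable coordinates \cite{Hironaka,BM}.

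\smallskip
(D) Let $f$ be an analytic germ at $0\in\R^d$ with $f(0)=0$. Every $z(t)\in t\R[[t]]^d$ with $f(z(t))=0$ is the Taylor series of a smooth curve in $f^{-1}(0)$ \cite{Tougeron}. Moreover, for every $c$ there is $b$ such that each $z(t)\in t\R[[t]]^d$ with $f(z(t))\equiv0 \bmod t^b$ agrees modulo $t^c$ with a formal solution \cite{PP}, and hence with a convergent one \cite{Artin}.

\section{The defect of a parallel calibration}\label{sec:defect}

We begin with linear algebra. Let $V$ be a Euclidean space and let $\varphi\in\Lambda^lV^*$ have $\delta\ge0$ on decomposable vectors. Let $P\subset V$ be a subspace of dimension $n$. For $\lambda>0$, let $D_\lambda$ be multiplication by $\lambda$ on $P$ and the identity on $P^\perp$. Write a decomposable $l$-vector as
\[
\xi=\xi_0+\dots+\xi_n,\qquad \xi_j\in\Lambda^jP\otimes\Lambda^{l-j}P^\perp,
\]
so that $D_\lambda\xi=\sum\lambda^j\xi_j$. The extreme components $\xi_0$ and $\xi_n$ are decomposable or zero, being limits of multiples of $D_\lambda\xi$.

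Suppose $|\xi|=1$. Let $A$ be the orthogonal projection from the plane of $\xi$ to $P$, and let $a_1,\dots,a_n\in[0,1]$ be the eigenvalues of $AA^*$. Then
\begin{equation}\label{eq:gram}
\sum_j\lambda^{2j}|\xi_j|^2=\det\bigl(1+(\lambda^2-1)A^*A\bigr)=\prod_{i=1}^n(1-a_i+\lambda^2a_i).
\end{equation}
If $\varphi$ is invariant under $SO(P)$, then $\varphi(\xi_j)=0$ for $0<j<n$, because $\Lambda^jP$ has no invariant vector.

\begin{proposition}\label{prop:dilation}
If $\dim P=2$ and $\varphi$ is $SO(P)$-invariant, then for all decomposable $\xi$
\[
\min(1,\lambda^2)\,\delta(\xi)\le\delta(D_\lambda\xi)\le\max(1,\lambda^2)\,\delta(\xi).
\]
\end{proposition}

\begin{proof}
Put $q(\xi):=|\xi_1|^2-2|\xi_0||\xi_2|$. For $|\xi|=1$, formula \eqref{eq:gram} gives
\[
q(\xi)=\Bigl(\sqrt{a_1(1-a_2)}-\sqrt{a_2(1-a_1)}\Bigr)^2\ge0 .
\]
Since $\varphi(\xi_1)=0$, for $\xi\neq0$ we have
\[
\delta(\xi)=\frac{q(\xi)}{|\xi|+|\xi_0|+|\xi_2|}+\delta(\xi_0)+\delta(\xi_2),
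\]
and all three terms are nonnegative. Replace $\xi$ by $D_\lambda\xi$. The second term does not change. The third term and $q$ are multiplied by $\lambda^2$. The denominator is multiplied by a number between $1$ and $\lambda^2$. So each term is multiplied by a number between $1$ and $\lambda^2$.
\end{proof}

\begin{lemma}\label{lem:dich}
If $\dim P\ge3$ and $\varphi$ is $SO(P)$-invariant, then every calibrated plane contains $P$ or is orthogonal to $P$.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit calibrated $l$-vector, and put $c_i=\sqrt{a_i}$, $s_i=\sqrt{1-a_i}$. For distinct indices $i,j,k$, formula \eqref{eq:gram} yields
\[
1\le|\xi_n|+|\xi_0|=\prod c_\nu+\prod s_\nu\le(c_ic_j+s_is_j)\max(c_k,s_k)\le\max(c_k,s_k).
\]
Hence every $a_k$ is $0$ or $1$. They are all equal, since otherwise both products vanish.
\end{proof}

For the rest of this section $\varphi$ is a parallel calibration on $(M,g)$.

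\begin{proposition}\label{prop:adapted}
If $g$ is complete or has no real factor, then $M$ has an adapted analytic structure. In any case, every closed $\varphi$-calibrated submanifold $L$ has an open neighborhood with an adapted analytic structure.
\end{proposition}

\begin{proof}
The transition map between two product charts is locally a product of maps between corresponding factors. It is analytic on the rigid factors, and holomorphic or antiholomorphic on the unitary ones. So we only have to choose the coordinates on the real factors in an analytically compatible way.

If $g$ is complete, de Rham's theorem splits the universal cover globally into complete factors, and deck transformations permute the real factors isometrically. We use the analytic structures (A) on these factors.

For the last statement we may assume $L$ connected. Let $U$ be the image under the normal exponential map of the $\varepsilon$-disc bundle of $L$. We take $\varepsilon$ so small that $U$ is a tubular neighborhood and that, near each point of $L$, the normal geodesics of length $\varepsilon$ stay in one product neighborhood. Let $\tilde U\supset\tilde L$ be the universal covers and $p:\tilde U\to\tilde L$ the projection. On $\tilde U$ the distributions $T_j$ are globally defined. For a real factor, Lemma \ref{lem:dich} and continuity show that $T_j$ is everywhere tangent or everywhere normal to $\tilde L$. In each case we define a map $\Phi_j:\tilde U\to K_j$ to a complete Riemannian manifold.

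Suppose $T_j$ is tangent to $\tilde L$. It is then a parallel distribution on the complete simply connected manifold $\tilde L$. Hence $\tilde L=K_j\times L'$ isometrically, with $K_j$ a leaf of $T_j$. Let $\Phi_j$ be $p$ followed by the projection to $K_j$. In a product neighborhood, the $N_j$-coordinate is constant along the normal geodesics. So $\Phi_j$ is locally the projection to $N_j$ followed by a local isometry.

Suppose $T_j$ is normal to $\tilde L$. Then the $N_j$-coordinate is locally a constant $y$ on $\tilde L$. The bundle $T_j|_{\tilde L}$ is therefore flat, and parallel transport identifies it with $\tilde L\times K_j$ for a Euclidean space $K_j$. Let $\Phi_j(\exp_xv)$ be the $T_j$-component of the normal vector $v$. Locally $\Phi_j$ is the projection to $N_j$ followed by normal coordinates at $y$.

A deck transformation that takes $T_j$ to $T_{j'}$ intertwines $\Phi_j$ and $\Phi_{j'}$ by an isometry $K_j\to K_{j'}$. This isometry is analytic, for the structures (A) in the first case and for the linear structures in the second. So the maps $\Phi_j$, followed by analytic charts of $K_j$, give compatible coordinates on the real factors over $U$.
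\end{proof}

\begin{proposition}\label{prop:compare}
Let $U\subset M$ carry an adapted analytic structure. Every point of $U$ has a neighborhood $O$ and an analytic function $\delta_O$ on the nonzero $l$-vectors over $O$ such that $\delta_O\asymp\delta$ on nonzero decomposable $l$-vectors.
\end{proposition}

\begin{proof}
Let $O$ be relatively compact in a product chart of the adapted atlas. Let $g_O$ be the product of the given metrics on the rigid factors and of the Euclidean coordinate metrics on the others. This metric is analytic. Write $g_O=g(S\cdot,S\cdot)$ with $S$ positive and $g$-selfadjoint. Then $S$ preserves each $T_i$. It is the identity on the rigid factors. It is complex linear on the unitary factors, since there both metrics are Hermitian. Set
\[
\delta_O(\xi):=\delta(S\xi)=|\xi|_{g_O}-(S^*\varphi)(\xi).
\]
The forms $S^*\omega_i$ and $S^*\vol_j$ are the Euclidean K\"ahler and volume forms of the coordinates, and $S^*\beta=\beta$ in \eqref{eq:form}. Hence $S^*\varphi$ is analytic, and so is $\delta_O$.

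We claim that at each point $S$ is a product of a bounded number of dilations $D_\lambda$ of $2$-planes $P$ with $SO(P)\subset G$, where $\lambda$ stays in a compact subset of $(0,\infty)$. On a unitary factor we use mutually orthogonal complex eigenlines of $S$. On a real factor we diagonalize $S$ in an orthonormal basis and use the coordinate $2$-planes. These suffice because the vectors $e_i+e_j$, $i<j$, span $\R^n$ when $n\ge3$. Since $\varphi$ is $G$-invariant, repeated application of Proposition \ref{prop:dilation} gives $\delta(S\xi)\asymp\delta(\xi)$.
\end{proof}

\section{The $L_\infty$-algebra associated to a calibrated submanifold}\label{sec:linfty}

In this section $\varphi$ is any calibration and $L$ is a closed $\varphi$-calibrated submanifold. By Stokes' theorem, for $L'$ close to $L$,
\begin{equation}\label{eq:stokes}
\Vol(L')-\Vol(L)=\int_{L'}\delta(\vec{TL'})\ \ge0,
\end{equation}
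where $\vec{TL'}$ is the unit tangent $l$-vector. Equality holds exactly when $L'$ is calibrated.

For small $s\in\Gamma(NL)$ let $V(s)$ be the volume of $\exp s(L)$. Its $L^2$-gradient $\operatorname{grad}V(s)\in\Gamma(NL)$ is obtained from the mean curvature of $\exp s(L)$ by a bundle isomorphism depending smoothly on the $1$-jet of $s$. The following is the usual $L_\infty$-model for the critical locus of a functional.

\begin{definition}
Let $\g_L=\g^1\oplus\g^2$ with $\g^1=\g^2=\Gamma(NL)$. For $v_1,\dots,v_n\in\g^1$ put
\[
\lb_n(v_1,\dots,v_n):=d^n_0(\operatorname{grad}V)(v_1,\dots,v_n)\in\g^2 .
\]
Brackets with an argument in $\g^2$ are zero.
\end{definition}

The brackets are symmetric on $\g^1$, and the higher Jacobi identities take values in degrees at least $3$. So $\g_L$ is a $\Z$-graded $L_\infty$-algebra, and it involves no choices. Its differential $\lb_1$ is the Jacobi operator, whence $H^1(\g_L)=J(L)\cong H^2(\g_L)$. A \emph{Maurer--Cartan element} is a series $s(t)\in t\,\Gamma(NL)[[t]]$ with
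\[
MC(s(t)):=\sum_{n\ge1}\frac1{n!}\lb_n(s(t),\dots,s(t))=0 .
\]

A smooth family $L_t$ with $L_0=L$ has the form $\exp s_t(L)$ for small $t$. Its \emph{Taylor series} is the Taylor series $s(t)$ of $s_t$. By Borel's lemma every element of $t\,\Gamma(NL)[[t]]$ occurs in this way. The series $MC(s(t))$ is the Taylor series of $\operatorname{grad}V(s_t)$.

\begin{proposition}\label{prop:mc}
For a smooth family $L_t$ with $L_0=L$ the following are equivalent:
\begin{itemize}
\item[(a)] its Taylor series is a Maurer--Cartan element of $\g_L$;
\item[(b)] $\Vol(L_t)-\Vol(L)=O(t^\infty)$;
\item[(c)] $\delta(\vec{TL_t})=O(t^\infty)$.
\end{itemize}
If $\varphi$ is parallel, they are also equivalent to
\begin{itemize}
\item[(d)] $\pr\circ\hat\varphi_{|L_t}=O(t^\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
Differentiating $V(s_t)$ shows that (a) implies (b). Conversely, fix $v\in\Gamma(NL)$. By \eqref{eq:stokes} the function $r\mapsto V(s_t+rv)-V(0)$ is nonnegative near $r=0$. Its second derivative is bounded uniformly in small $t$. Hence
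\[
\bigl(dV(s_t)v\bigr)^2\le C_v\bigl(V(s_t)-V(0)\bigr).
\]
If (b) holds, all Taylor coefficients of $\operatorname{grad}V(s_t)$ are therefore orthogonal to every $v$. This is (a).

By \eqref{eq:stokes}, (c) implies (b). If (c) fails, the first nonzero Taylor coefficient of $\delta(\vec{TL_t})$ is a nonnegative function on $L$. Its integral is positive, so (b) fails.

Let $\varphi$ be parallel and $x\in L$. Parallel transport along $t\mapsto\exp s_t(x)$ turns the tangent planes of $L_t$ into a curve $\xi_t$ in a fixed Grassmannian. It turns $\delta$ into a fixed smooth function $f\ge0$ with $f(\xi_0)=0$. The norm of $\pr\circ\hat\varphi$ on $\xi_t$ is $|\nabla f(\xi_t)|$, see \cite[Remark 3.2]{FLSV}. The inequalities $|\nabla f|^2\le Cf$ and $|\frac d{dt}f(\xi_t)|\le C|\nabla f(\xi_t)|$ show that (c) and (d) are equivalent.
\end{proof}

Condition (d) is the notion of formal deformation used in \cite{FLSV}. So our results on Maurer--Cartan elements also apply to the formal deformations considered there.

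\section{Finite dimensional reduction}\label{sec:red}

From now on we assume that \emph{$\varphi$ is parallel or $(M,g)$ is analytic}. In the first case let $U$ be an open set with an adapted analytic structure. In the second case let $U=M$. Fix $L\in\Mm_\varphi(U)$.

\subsection{An analytic model of the volume}
By (B) we may regard $U$ as an analytic submanifold of $\R^N$, with an analytic retraction $r$. The normal bundle $NL$, taken with respect to $g$, is a subbundle of $L\times\R^N$. For $C^1$-small $s\in\Gamma(NL)$ put
\[
u_s(x):=r(x+s(x)),\qquad L_s:=u_s(L).
\]
The map $(x,v)\mapsto r(x+v)$ is a tubular neighborhood of $L$, so $s\mapsto L_s$ parametrizes a $C^1$-neighborhood of $L$. With $e=\vec{TL}$, formula \eqref{eq:stokes} reads
\[
E(s):=\Vol(L_s)-\Vol(L)=\int_L\delta(u_{s*}e).
\]

If $g$ is analytic, put $E_0(s):=E(s)=\int_L(|u_{s*}e|-1)$. Otherwise choose a finite partition of unity $\rho_a$ on $L$, subordinate to sets $O_a$ as in Proposition \ref{prop:compare}, and put
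\[
E_0(s):=\sum_a\int_L\rho_a\,\delta_{O_a}(u_{s*}e).
\]
In both cases, on a $C^1$-neighborhood of $\mathbf 0$,
\begin{equation}\label{eq:EE}
E_0\asymp E\ge0,\qquad E_0(\mathbf0)=E(\mathbf0)=0 .
\end{equation}

Both functionals have the form $\int_L\Lambda(x,s,\nabla s)$ with $\Lambda$ smooth. For $E_0$, the integrand is built by applying analytic functions to $x+s(x)$ and its differential, and these are affine in $(s,\nabla s)$. So locally in $x$ it extends to a smooth function that is holomorphic in $(s,\nabla s)$ on a complex neighborhood of $0$. Fix $0<\mu<1$. It follows that $E_0$ and its Euler--Lagrange operator $C^{2,\mu}\to C^{0,\mu}$ are analytic near $\mathbf0$. No analyticity in $x$ is needed here.

Let $\pi$ be the $L^2$-orthogonal projection onto $J:=J(L)$.

\begin{lemma}\label{lem:red}
Let $F$ be $E$ or $E_0$, and let $\Hh$ be its $L^2$-gradient. There are a ball $B\subset J$ about $0$ and a smooth map $\sigma_F:B\to\Gamma(NL)$, with $\sigma_F(0)=\mathbf 0$, $\pi\circ\sigma_F=\mathrm{id}$ and $d_0\sigma_F$ the inclusion, which have the following property. Put $W_F:=F\circ\sigma_F$. For all $C^1$-small $s$, with $z=\pi s$ and $w=s-\sigma_F(z)$,
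\begin{gather}
F(s)-W_F(z)\asymp\|w\|_1^2,\label{eq:red1}\\
\|w\|_1+|\nabla W_F(z)|\le C\|\Hh(s)\|_0 .\label{eq:red2}
\end{gather}
For $F=E_0$, the map $\sigma_F:B\to C^{2,\mu}$ and the function $W_F$ are analytic.
\end{lemma}

\begin{proof}
Let $Q_F(v):=d^2F(\mathbf0)(v,v)$. The form $Q_E$ is the second variation of volume. It is nonnegative, has kernel $J$, and satisfies $Q_E(v)\ge\|\nabla v\|_0^2-C\|v\|_0^2$. By Rellich's lemma, $Q_E(w)\ge c\|w\|_1^2$ for $w\perp J$.

Applying \eqref{eq:EE} to $tv$ and letting $t\to0$ gives $Q_{E_0}\asymp Q_E$. So $Q_{E_0}$ also has kernel $J$, is coercive on $J^\perp$, and satisfies a G{\aa}rding inequality. Testing that inequality on rapidly oscillating sections shows that the associated selfadjoint operator is strongly elliptic. By Schauder theory, in both cases $d_{\mathbf0}\Hh$ vanishes on $J$ and is an isomorphism $C^{2,\mu}\cap J^\perp\to C^{0,\mu}\cap J^\perp$.

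The implicit function theorem now gives a unique small solution $\sigma(z)\in z+J^\perp$ of
\[
(1-\pi)\Hh(\sigma(z))=0 .
\]
Its differential at $0$ is the inclusion. It depends smoothly on $z$, and analytically if $F=E_0$. Since $\Hh(\sigma(z))\in J$ is smooth, elliptic regularity applied to this equation and to its $z$-derivatives shows that $\sigma(z)(x)$ is smooth in $(z,x)$.

As $F$ is of first order, for $C^1$-small $s'$ we have
\[
|d^2F(s')(v,v')-d^2F(\mathbf0)(v,v')|\le C\|s'\|_{C^1}\|v\|_1\|v'\|_1 .
\]
So on a small $C^1$-ball, $d^2F$ is uniformly bounded on $L^2_1$ and uniformly coercive on $J^\perp$. For small $s$ this ball contains the segment from $\sigma(z)$ to $s$. We have $w\perp J$, and hence $dF(\sigma(z))w=0$. Taylor's formula along the segment gives \eqref{eq:red1}. It also gives
\[
c\|w\|_1^2\le dF(s)w\le\|\Hh(s)\|_0\|w\|_0 ,
\]
which bounds $\|w\|_1$. Finally let $v\in J$. Since $d_z\sigma(v)-v\perp J$, we have $dW_F(z)v=dF(\sigma(z))v$. This differs from $dF(s)v$ by at most $C\|w\|_1\|v\|_1$, and \eqref{eq:red2} follows.
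\end{proof}

We write $\sigma,W$ for the objects attached to $E$, and $\sigma_0,W_0$ for those attached to $E_0$.

\begin{proposition}\label{prop:chart}
After shrinking $B$, we have $W\asymp W_0\ge0$ on $B$. The map $z\mapsto L_{\sigma_0(z)}$ is a homeomorphism from the analytic set $Z:=W_0^{-1}(0)\subset B$ onto an open neighborhood of $L$ in $\Mm_\varphi(U)$.
\end{proposition}

\begin{proof}
By \eqref{eq:red1} and \eqref{eq:EE},
\[
W(z)\le E(\sigma_0(z))\le CE_0(\sigma_0(z))=CW_0(z).
\]
The same argument with $E$ and $E_0$ exchanged gives $W_0\le CW$.

The submanifold $L_s$ is calibrated if and only if $E(s)=0$, that is, $E_0(s)=0$. By \eqref{eq:red1} this means that $s=\sigma_0(\pi s)$ and $W_0(\pi s)=0$. The inverse map $L_s\mapsto\pi s$ is continuous.
\end{proof}

\subsection{The gradient inequality}
The function $W$ is in general only smooth. The next lemma shows that this is harmless.

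\begin{lemma}\label{lem:loj}
Let $W$ be smooth and $W_0\ge0$ analytic near $0\in\R^d$, with $W_0(0)=0$ and $W\asymp W_0$. Then there is $\theta\in[\frac12,1)$ such that $W^\theta\le C|\nabla W|$ near $0$.
\end{lemma}

\begin{proof}
We may assume $W_0\not\equiv0$. Take $p$ as in (C) for $W_0$, and put $f:=W\circ p$. At a point of $p^{-1}(0)$ there are centered coordinates $y$ in which $W_0\circ p$ is a positive unit times a monomial $y^a$. The exponents $a_i$ are even and $|a|\ge2$. Thus $f\asymp y^a$.

If $a_i>0$, then $f$ vanishes on $\{y_i=0\}$. So $f=y_if_1$ with $f_1$ smooth, and $|f_1|\le C|y^a/y_i|$ by continuity. Repeating this, we get $f=y^ah$ with $h$ smooth. The lower bound $f\ge cy^a$ gives $h\ge c>0$.

Let $y$ be small with $y^a\ne0$. Among the indices with $a_i>0$, choose one for which $|y_i|$ is least. Then
\[
y_i\partial_if=f\,\bigl(a_i+y_i\,\partial_ih/h\bigr)\ge f,\qquad |y_i|^{|a|}\le y^a\le Cf .
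\]
Hence $f^{1-1/|a|}\le C|\nabla f|\le C'|\nabla W|\circ p$. This inequality is trivial where $y^a=0$.

Finitely many such neighborhoods cover the compact set $p^{-1}(0)$. Since $p$ is proper and surjective, their images cover a neighborhood of $0$. Take for $\theta$ the largest of the numbers $1-1/|a|$.
\end{proof}

\begin{theorem}\label{thm:LS}
There are $\theta\in[\frac12,1)$ and $C>0$ such that \eqref{eq:LS} holds for all $L'$ in a $C^1$-neighborhood of $L$.
\end{theorem}

\begin{proof}
Write $L'=L_s$, and let $\Hh$ be the gradient of $E$. The first variation formula gives $\|\Hh(s)\|_0\le C\|H_{L'}\|_{L^2}$. By Proposition \ref{prop:chart}, Lemma \ref{lem:loj} applies to $W$. Together with Lemma \ref{lem:red} it gives
\[
E(s)\le W(z)+C\|w\|_1^2\le C\bigl(\|\Hh(s)\|_0^{1/\theta}+\|\Hh(s)\|_0^2\bigr).
\]
Since $1/\theta\le2$, this proves the claim when $\|\Hh(s)\|_0\le1$. In the other case the claim holds because $E$ is bounded.
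\end{proof}

\section{Deformations of $\varphi$-calibrated submanifolds}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\varphi$ be a calibration on a smooth Riemannian manifold $(M,g)$. Assume that $\varphi$ is parallel or that $(M,g)$ is real analytic. Let $L$ be a closed $\varphi$-calibrated submanifold.
\begin{enumerate}
\item There is an open set $U\supset L$ such that $\Mm_\varphi(U)$ is an analytic space. Its germ at $L$ is the zero set of an analytic function on $J(L)$. One can take $U=M$ if $g$ is complete, or analytic, or has no real factor.
\item Inequality \eqref{eq:LS} holds near $L$. Every minimal submanifold that is sufficiently $C^1$-close to $L$ is $\varphi$-calibrated. If $\varphi$ is parallel, so is every $\varphi$-critical submanifold sufficiently $C^1$-close to $L$.
\item The Maurer--Cartan elements of the canonical $\Z$-graded $L_\infty$-algebra $\g_L$ are exactly the Taylor series of the smooth families of $\varphi$-calibrated submanifolds through $L$.
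\item For every $c$ there is $b$ such that each solution of $MC(s(t))\equiv0\bmod t^b$ agrees modulo $t^c$ with the Taylor series of an analytic arc in $\Mm_\varphi(U)$. In particular, there is a fixed order such that every Jacobi field unobstructed to that order is smoothly unobstructed.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $U$ by Proposition \ref{prop:adapted}, or $U=M$ if $g$ is analytic, and fix the embedding $U\subset\R^N$. Proposition \ref{prop:chart} gives a chart $Z\subset B$ around each point of $\Mm_\varphi(U)$. We prove that these charts are compatible by using periods as coordinates, an idea familiar from the theory of cycle spaces \cite{Barlet}.

For an $l$-form $\eta$ on $\R^N$ with polynomial coefficients, put $P_\eta(L'):=\int_{L'}\eta$. Like $E_0$, the function $s\mapsto P_\eta(L_s)$ is analytic. So in every chart $z\mapsto P_\eta(L_{\sigma_0(z)})$ is analytic on $B$. Its derivative at $0$ in the direction $v\in J$ is $\int_L\iota_vd\eta$.

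Let $v\neq0$. Choose a smooth function $f$ with $f_{|L}=0$ and $df(v)=|v|^2$ along $L$, and a smooth $l$-form $\nu$ restricting to the volume form of $L$. For $\eta=f\nu$ the integral is $\|v\|_0^2\neq0$. By $C^1$-approximation near $L$, it is also nonzero for some polynomial $\eta$. Hence, after shrinking $B$, suitable periods $P=(P_{\eta_1},\dots,P_{\eta_d})$ with $d=\dim J$ define an analytic diffeomorphism $\chi:z\mapsto P(L_{\sigma_0(z)})$ from $B$ onto an open subset of $\R^d$.

In any other chart $Z'\subset B'$ the same periods define an analytic map $\chi':B'\to\R^d$. The transition map from $Z'$ to $Z$ is the restriction of $\chi^{-1}\circ\chi'$. This proves (1).

(2) The inequality is Theorem \ref{thm:LS}. It shows that a nearby minimal submanifold has the same volume as $L$, and so is calibrated by \eqref{eq:stokes}. If $\varphi$ is parallel, a $\varphi$-critical submanifold on which $\varphi$ does not vanish is minimal, by a theorem of Robles \cite[Theorem 1.2]{Robles}. This applies to all those that are $C^1$-close to $L$.

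(3) The Taylor series of a calibrated family is a Maurer--Cartan element by Proposition \ref{prop:mc}. Conversely, realize a given Maurer--Cartan element by a smooth family of submanifolds. Write this family as $L_{s_t}$, in the parametrization of Section \ref{sec:red}, and put $z_t=\pi s_t$. By Proposition \ref{prop:mc} and \eqref{eq:EE}, $E_0(s_t)=O(t^\infty)$. So \eqref{eq:red1} gives
\[
W_0(z_t)=O(t^\infty),\qquad\|s_t-\sigma_0(z_t)\|_1=O(t^\infty).
\]
By (D) there is a smooth curve $z'_t$ in $Z$ with the same Taylor series as $z_t$. Then $\sigma_0(z'_t)$ and $s_t$ have the same Taylor series. The order of contact of two families of submanifolds does not depend on the tubular neighborhood. So the calibrated family $L_{\sigma_0(z'_t)}$ has the prescribed Taylor series.

(4) Let $b\ge2c$ be at least the number given by (D) for $W_0$ and $c$. Realize $s(t)$ by a smooth family as in (3). Its mean curvature is $O(t^b)$, so $E(s_t)$ and $E_0(s_t)$ are $O(t^{b+1})$. By \eqref{eq:red1},
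\[
W_0(z_t)=O(t^b),\qquad\|s_t-\sigma_0(z_t)\|_1=O(t^c).
\]
Now (D) gives an analytic curve $z_t'$ in $Z$ with $z'_t-z_t=O(t^c)$, and $L_{\sigma_0(z'_t)}$ is the required arc. The last assertion is the case $c=2$.
\end{proof}

Simon's argument \cite{Simon} turns \eqref{eq:LS} into dynamical stability.

\begin{corollary}\label{cor:mcf}
Under the hypotheses of Theorem \ref{thm:main}, the mean curvature flow starting at any submanifold sufficiently $C^{2,\mu}$-close to $L$ exists for all time. It converges smoothly to a $\varphi$-calibrated submanifold.
\end{corollary}

\begin{proof}
Written as $L_{s_t}$, the flow is a quasilinear parabolic system with the stationary solution $\mathbf0$. Standard parabolic theory gives $\rho>0$ with the following property. If $\|s_0\|_{C^{2,\mu}}\le\rho$, then the solution exists for $0\le t\le2$, stays in the neighborhood of Theorem \ref{thm:LS}, and satisfies uniform bounds in every $C^k$ for $1\le t\le2$.

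In that neighborhood, as long as $E(s_t)>0$,
\[
-\frac d{dt}E^{1-\theta}=(1-\theta)E^{-\theta}\|H\|_{L^2}^2\ge c\|H\|_{L^2}\ge c'\|\partial_ts_t\|_0 .
\]
If $E$ reaches $0$, the flow is stationary from then on. Hence
\begin{equation}\label{eq:length}
\int_0^T\|\partial_ts_t\|_0\,dt\le CE(s_0)^{1-\theta}
\end{equation}
as long as the flow stays in the neighborhood up to time $T$.

For $s_0$ small enough, \eqref{eq:length} keeps $\|s_t\|_0$ so small that interpolation with the $C^3$-bound gives $\|s_n\|_{C^{2,\mu}}\le\rho$ for $n=1,2,\dots$ in turn. So the flow exists for all time and is bounded in every $C^k$ for $t\geq1$. By \eqref{eq:length} it converges in $L^2$, and hence smoothly. The limit is minimal because $\int_0^\infty\|H\|_{L^2}^2\,dt\le E(s_0)$. It is therefore calibrated by \eqref{eq:LS}.
\end{proof}

\begin{remark}
Taking $\varphi=\omega^k/k!$, we obtain the following statement in any smooth K\"ahler manifold. Every minimal submanifold $C^1$-close to a compact complex submanifold $L$ is complex, and the mean curvature flow starting $C^{2,\mu}$-close to $L$ converges to a complex submanifold. No integrability of the holomorphic normal fields of $L$ is required.
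\end{remark}

\subsection{Sharpness of the hypotheses}
Recall that every closed subset of a manifold is the zero set of a nonnegative smooth function.

\begin{example}\label{ex:nonpar}
\emph{One cannot drop both hypotheses.} Let $M=T^l\times T^k$ and
\[
g=e^{2f(y)}|dx|^2+|dy|^2,\qquad\varphi=dx^1\wedge\dots\wedge dx^l,
\]
where $f\ge0$ is smooth with zero set $K\ni0$. Then $\varphi$ is a calibration. The connected closed calibrated submanifolds are the tori $L_y=T^l\times\{y\}$ with $y\in K$. So any closed subset of $T^k$ containing $0$ occurs as their pre-moduli space, and (1) fails.

Now take $K=\{0\}$, with $f=e^{-1/|y|^2}(2+\sin|y|^{-4})$ near $0$. The torus $L_y$ has volume $e^{lf(y)}$ and is minimal exactly when $df(y)=0$. The critical points of $f$ accumulate at $0$, so (2) fails. By Proposition \ref{prop:mc} each family $L_{ty}$ gives a Maurer--Cartan element, while $L_0$ is isolated among calibrated submanifolds. So (3) and (4) fail.
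\end{example}

\begin{example}\label{ex:crit}
\emph{For $\varphi$-critical submanifolds analyticity is necessary, even if $\varphi$ is parallel.} Let $X=\C^2/\Z^4$ be the standard flat torus. Let $Y=X\times\C/\Z^2$, with coordinates $(z_1,z_2,w)$ and K\"ahler form
\[
\omega=\omega_{\mathrm{flat}}+i\partial\bar\partial\bigl(f(w)\cos(2\pi\operatorname{Re}z_1)\bigr).
\]
Here $f\ge0$ is smooth and $C^2$-small, with an arbitrary closed zero set $K\ni0$. On $M=X\times Y$ the form $\varphi=\vol_X+\frac12\omega^2$ is parallel. It is a calibration, by Wirtinger's inequality and \eqref{eq:gram} with $P=TX$. Let $L=\{(x,x,0):x\in X\}$, so that $\la[\varphi],[L]\ra=2$.

A $4$-plane near $TL$ is the graph of an injective linear map $A:T_xX\to T_yY$. Its singular values $t_i$ are near $1$, and so is the value $\kappa$ of $\frac12\omega^2$ on its image. On this plane
\[
\varphi=\frac{1+\kappa\,t_1t_2t_3t_4}{\prod_i(1+t_i^2)^{1/2}} .
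\]
Suppose the plane is critical. Composing $A$ with rotations of $T_yY$ shows that its image is critical for $\frac12\omega^2$. This polynomial function on the Grassmannian has finitely many critical values. So $\kappa=1$, and the image is complex. Varying $t_i$ then gives $t_i^2=t_1t_2t_3t_4$ for all $i$, whence $t_i=1$. Conversely, if $A$ is an isometry with complex image, these two kinds of variation span all variations of $A$, and the plane is critical.

The $\varphi$-critical submanifolds near $L$ are therefore the graphs of the isometric embeddings $X\to Y$ near the inclusion that have complex image. On such an image $w$ is holomorphic with values in a small disc, and so is constant. The slice $X\times\{w\}$ has the metric
\[
\bigl(1-2\pi^2f(w)\cos(2\pi\operatorname{Re}z_1)\bigr)|dz_1|^2+|dz_2|^2,
\]
which is flat only if $f(w)=0$. Thus the critical submanifolds near $L$ are exactly
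\[
L_{a,w}=\{(x,x+a,w):x\in X\},\qquad a\in X,\quad w\in K,
\]
with $a$ and $w$ small. If $K$ is a Cantor set, they form a space that is not locally connected, and hence not analytic. If $K=\{0\}$ and $f$ vanishes to infinite order at $0$, then $L_{0,t}$ is a formal $\hat\varphi$-deformation whose initial velocity is smoothly obstructed.
\end{example}

\subsection{Conclusion}
For closed calibrated submanifolds, either hypothesis of \cite[Theorem 6.4]{FLSV} can be removed, but not both. For non-calibrated $\varphi$-critical submanifolds, the analyticity assumed there cannot be removed.

One point remains open. Suppose that $\varphi$ is parallel and that $g$ is incomplete, is not analytic, and has a real factor. Theorem \ref{thm:main} then gives an analytic structure near each point of $\Mm_\varphi(M)$, and (2)--(4) hold in full. We have not shown that in this case the local structures can be chosen to glue to a global one.

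\begin{thebibliography}{99}
\bibitem{Alek} D.~V. Alekseevskii, Riemannian spaces with exceptional holonomy groups, Funct. Anal. Appl. 2 (1968), 97--105.
\bibitem{Artin} M. Artin, On the solutions of analytic equations, Invent. Math. 5 (1968), 277--291.
\bibitem{Barlet} D. Barlet, Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie, Lecture Notes in Math. 482, Springer, 1975, 1--158.
\bibitem{Besse} A. Besse, Einstein manifolds, Springer, 1987.
\bibitem{BM} E. Bierstone and P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. 128 (1997), 207--302.
\bibitem{DHM} J. Dadok, R. Harvey and F. Morgan, Calibrations on $\R^8$, Trans. Amer. Math. Soc. 307 (1988), 1--40.
\bibitem{DK} D. DeTurck and J. Kazdan, Some regularity theorems in Riemannian geometry, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.
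\bibitem{Douady} A. Douady, Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e, Ann. Inst. Fourier 16 (1966), 1--95.
\bibitem{Feehan} P. Feehan, Resolution of singularities and geometric proofs of the {\L}ojasiewicz inequalities, Geom. Topol. 23 (2019), 3273--3313.
\bibitem{FLSV} D. Fiorenza, H.~V. L\^e, L. Schwachh\"ofer and L. Vitagliano, Strongly homotopy Lie algebras and deformations of calibrated submanifolds, arXiv:1804.05732.
\bibitem{Grauert} H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, Ann. of Math. 68 (1958), 460--472.
\bibitem{HL} R. Harvey and H.~B. Lawson, Calibrated geometries, Acta Math. 148 (1982), 47--157.
\bibitem{Hironaka} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, Ann. of Math. 79 (1964), 109--326.
\bibitem{Illman} S. Illman, Every proper smooth action of a Lie group is equivalent to a real analytic action: a contribution to Hilbert's fifth problem, in: Prospects in topology, Ann. of Math. Stud. 138, 1995, 189--220.
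\bibitem{KN} S. Kobayashi and K. Nomizu, Foundations of differential geometry I, Interscience, 1963.
\bibitem{LS} J. Lotay and F. Schulze, Consequences of strong stability of minimal submanifolds, arXiv:1802.03941.
\bibitem{McLean} R. McLean, Deformations of calibrated submanifolds, Comm. Anal. Geom. 6 (1998), 705--747.
\bibitem{MR} T. Miura and F. Rupp, Calibration energy and mean curvature flow, arXiv:2606.04586.
\bibitem{Morgan} F. Morgan, The torus lemma on calibrations, extended, Proc. Amer. Math. Soc. 107 (1989), 675--678.
\bibitem{PP} G. Pfister and D. Popescu, Die strenge Approximationseigenschaft lokaler Ringe, Invent. Math. 30 (1975), 145--174.
\bibitem{Robles} C. Robles, Parallel calibrations and minimal submanifolds, Illinois J. Math. 56 (2012), 383--395.
\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.
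\bibitem{Simons} J. Simons, On the transitivity of holonomy systems, Ann. of Math. 76 (1962), 213--234.
\bibitem{Tougeron} J.-C. Tougeron, Solutions d'un syst\`eme d'\'equations analytiques r\'eelles et applications, Ann. Inst. Fourier 26 (1976), no.~3, 109--135.
\bibitem{TW} C.-J. Tsai and M.-T. Wang, A strong stability condition on minimal submanifolds and its implications, J. Reine Angew. Math. 764 (2020), 111--156.
\end{thebibliography}

\end{document}
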